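# Minimum rate of the field-induced collapse of charge-ordered nanoclusters and static inhomogeneity in Nd$_{0.7}$Sr$_{0.3}$MnO$_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound on the rate at which a magnetic field removes charge/orbitally ordered (COO) nanoclusters from a manganite in thermal equilibrium. The rate is set by the normalized shape of their diffuse x-ray peak and by their magnetic moment deficit. The bound holds at any concentration and for any cluster shape, provided the clusters do not repel and do not enhance nearby moments. A slower collapse gives lower bounds on the static inhomogeneity and on the strength of quenched disorder. Separate bounds cover frustrated nearest-neighbor models and repelling clusters. Take the central value of the correlation length reported for Nd$_{0.7}$Sr$_{0.3}$MnO$_3$, an assumed deficit of $2\mu_B$ per site, and a COO fraction of at most 10%. A crystal without disorder then loses all but $10^{-3}$ of its peak within 8 T. In the models treated, clusters that survive such fields are pinned, strongly repelling, or almost as magnetized as the metal.

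---

Perovskite manganites with about 0.3 holes per Mn change from a paramagnetic insulator to a ferromagnetic metal in a field of a few tesla. Double exchange alone does not account for the size of this colossal magnetoresistance (CMR), and the Jahn-Teller coupling of the $e_g$ electrons to the lattice is an essential part of it [1]. The distortions in the insulator are correlated over 10–20 Å. They produce broad diffraction peaks near the wave vector of CE-type order, which are attributed to charge/orbitally ordered (COO) nanoclusters [2–4].

Koo *et al.* [5] followed such a peak in Nd$_{0.7}$Sr$_{0.3}$MnO$_3$ through the field-induced transition at 215 K. Its intensity fell together with the resistivity, its width stayed constant, and it was still present at the highest fields. From this they inferred that the metal is inhomogeneous. Later neutron work found an elastic component of the scattering above the Curie point in other manganites [6]. Electron nanodiffraction imaged clusters in La$_{0.55}$Ca$_{0.45}$MnO$_3$, with an estimated volume fraction of up to 22% at finite field [7].

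Theory offers two accounts of these correlations. In one, quenched disorder fixes the positions of the clusters [8], and two-dimensional simulations leave a residual COO fraction in the ferromagnet when the disorder is strong enough [9]. In the other, short-range order and CMR arise from thermal fluctuations in a clean crystal [10].

An energy-integrated x-ray peak records instantaneous correlations, so its presence in the metal does not decide between these accounts. In this work we show that its field dependence can. We prove that the line shape fixes a minimum rate of collapse for freely fluctuating clusters, and that any shortfall from this rate gives a lower bound on static inhomogeneity. The idea that a response function measures the size of the responding objects is familiar from the nucleation theorem and from work on glasses [11]. To our knowledge, the inequalities linking the collapse rate, the line shape and the disorder are new. We report no new measurements.

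We place the Mn sites $r$ on a periodic cubic lattice of $N$ sites with spacing $a$. The Hamiltonian is $\mathcal H_0-H\sum_r m_r$, where $m_r$ is the moment along the field and the total moment commutes with $\mathcal H_0$. Otherwise $\mathcal H_0$ is arbitrary. We set $\beta=1/k_BT$. Thermal averages are written $\langle\cdot\rangle$, and $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$. Square brackets $[\cdot]$ denote the average over quenched disorder, whose distribution is translation invariant.

Let $\eta_r=1$ if site $r$ belongs to a COO region, and $\eta_r=0$ otherwise. Let $\psi_r$ be the complex envelope of the lattice modulation. Both are functions of the atomic positions. As in Ref. [5], the distortion inside a COO region has a fixed magnitude, so that $|\psi_r|=\eta_r$. Several symmetry-related peaks are included by making $\psi_r$ a vector. With $q$ measured from the center of the peak, the intensity is

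$$
I(q)\propto\phi\sum_r\gamma(r)e^{iq\cdot r},\qquad
\phi=[\langle\eta_0\rangle],\qquad
\gamma(r)=\frac{[\langle\psi_0^*\psi_r\rangle]}{\phi}. \tag{1}
$$

The integrated intensity is proportional to the COO fraction $\phi$. Since $\gamma(0)=1$, the line shape determines $\gamma$ without an absolute calibration.

We measure static inhomogeneity by a normalized Edwards-Anderson parameter [12],

$$
p=[\langle\eta_0\rangle^2]/\phi,\qquad \phi\le p\le1 . \tag{2}
$$

This is the probability that a site found in a cluster is found in one again in an independent thermal snapshot of the same crystal. Without disorder $p=\phi$, and for completely frozen clusters $p=1$.

We first extract from the line shape the quantity that will control the response to a field,

$$
W(p)=\sum_r\max\{|\gamma(r)|-p,\,0\}. \tag{3}
$$

It is a nonincreasing function of $p$. The peak of Ref. [5] was fitted with a squared Lorentzian, and its inverse half-width $\xi$ lies between 2 and 3 orthorhombic lattice constants $b=\sqrt2\,a$. We take the peak to be isotropic, as found in related compounds [3]. Then $I(q)\propto(\kappa^2+q^2)^{-2}$ and $\gamma(r)=e^{-\kappa r}$ [13], with $1/\kappa=(\sqrt2-1)^{1/2}\xi$. Replacing the sum in Eq. (3) by an integral gives $W(p)\simeq VP(p)$, where

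$$
V=\frac{8\pi}{(\kappa a)^3}=6.70\,\frac{\xi^3}{a^3},\qquad
P(p)=1-p\Big(1+\ell+\frac{\ell^2}{2}+\frac{\ell^3}{6}\Big),\qquad \ell=\ln\frac1p . \tag{4}
$$

For $\xi=2b$, $2.5b$ and $3b$, the correlation volume $V$ contains 152, 296 and 512 Mn sites. The integral is accurate even for a small cluster. At $\xi=2b$ and $p=0.3$, it and the lattice sum both give 5.17.

Our central question is how slowly $\phi$ can decrease with the field. We impose two conditions, for every pair of sites and every realization of the disorder.

(a) COO sites do not repel: $\langle\eta_{r'};\eta_r\rangle\ge0$.

(b) A COO site does not raise the moment elsewhere. At a fixed value of $\eta_r$, the mean of $m_r$ is no larger for $\eta_{r'}=1$ than for $\eta_{r'}=0$.

Both are proved below for a broad family of models. Let $\mu_r$ be the mean of $m_r$ given $\eta_r=0$, minus its mean given $\eta_r=1$. We define the moment deficit $\mu$ by

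$$
\chi_0=\sum_r\langle\eta_0;\eta_r\rangle,\qquad \chi=[\chi_0],\qquad \mu=[\mu_0\chi_0]/\chi,
$$

and suppose that $\mu>0$. Without disorder, $\mu=(M-m_C)/(1-\phi)\ge M-m_C$, where $M$ is the bulk moment per site and $m_C$ is the mean moment of a COO site. Our main result is that (a) and (b) imply

$$
\Lambda\equiv-\frac{k_BT}{\mu}\,\frac{\partial\ln\phi}{\partial H}\;\ge\;W(p). \tag{5}
$$

No assumption is made about the shapes, sizes or concentration of the clusters.

To prove Eq. (5), we differentiate the Gibbs average and obtain $k_BT\,\partial\langle\eta_0\rangle/\partial H=\sum_r\langle\eta_0;m_r\rangle$. The mean of $m_r$ conditioned on $\eta_r$ is a constant minus $\mu_r\eta_r$. Splitting $m_r$ into this conditional mean and a remainder gives

$$
\langle\eta_0;m_r\rangle=-\mu_r\langle\eta_0;\eta_r\rangle+\sum_{k=0,1}\mathrm{Prob}(\eta_r=k)\,\langle\eta_0;m_r\rangle_{\eta_r=k}.
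$$

The last sum vanishes for $r=0$ and is nonpositive for $r\ne0$ by (b). We now sum over $r$ and average over the disorder. Translation invariance gives $\sum_r[\mu_r\langle\eta_0;\eta_r\rangle]=[\mu_0\chi_0]=\mu\chi$, and therefore

$$
\chi\le\phi\Lambda . \tag{6}
$$

It remains to bound $\chi$ from below. Because $|\psi_r|=\eta_r$, we have $[\langle\eta_0\eta_r\rangle]\ge\phi|\gamma(r)|$. The Cauchy-Schwarz inequality gives $[\langle\eta_0\rangle\langle\eta_r\rangle]\le[\langle\eta_0\rangle^2]=\phi p$. Each term $[\langle\eta_0;\eta_r\rangle]$ of $\chi$ is thus at least $\phi(|\gamma(r)|-p)$. By (a), it is also at least zero. Hence $\chi\ge\phi W(p)$, which together with Eq. (6) proves Eq. (5).

Two examples show that the bound is sharp. First, take a clean lattice gas obeying (a), with a fixed moment on each type of site and $\psi_r=\eta_r$. Every step above is then an equality, at any $\phi$.

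Second, tile the crystal with cubes of $V=n^3$ sites and average over the position of the grid. Let each cube be either metallic or COO, with fixed moments and an independent random phase. The COO state costs the free energy $E+V\mu H$, where $E$ is quenched and varies from cube to cube. Its probability is $f=1/(1+e^{\beta(E+V\mu H)})$, and

$$
\gamma(r)=\prod_{i=1}^3\max\{1-|r_i|/na,\,0\},\qquad
\Lambda=V\,\frac{[f(1-f)]}{[f]}=V(1-p).
$$

Both sides of Eq. (5) tend to $V$ as $p\to0$. If instead $E$ has a distribution much broader than $k_BT$, then $p$ approaches 1 and $\phi(H)$ follows the tail of that distribution. The collapse is then slow and incomplete while the width is exactly constant, as in Ref. [5]. The cluster size in this example is an input.

Consider now a crystal without quenched disorder, so that $p=\phi$. If the line shape does not depend on the field, $W(\phi)$ can only grow as $\phi$ falls. Starting from a fraction $\phi$, the peak must therefore halve within a field increment

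$$
\delta H\le\frac{k_BT\ln2}{\mu\,W(\phi)}, \tag{7}
$$

where $\mu$ is the smallest deficit in that interval.

Table I evaluates Eq. (7) for $\mu=2\mu_B$. For comparison, the saturated moment is $3.7\mu_B$, whereas a free spin of that size acquires only $0.2\mu_B$ in 10 T at 215 K. The assumed deficit thus describes weakly magnetized clusters in a metal that is polarized to roughly two thirds of saturation. All the increments scale as $1/\mu$.

**Table I.** Largest field increment, in tesla, that can be needed to halve the peak in a crystal without disorder. The entries follow from Eqs. (4) and (7) with $T=215$ K and $\mu=2\mu_B$, and are rounded up.

| $\phi$ | $P(\phi)$ | $\xi=2b$ | $\xi=2.5b$ | $\xi=3b$ |
|---|---|---|---|---|
| 0.2 | 0.080 | 9.2 | 4.7 | 2.8 |
| 0.1 | 0.201 | 3.7 | 1.9 | 1.1 |
| 0.05 | 0.352 | 2.1 | 1.1 | 0.62 |
| 0.025 | 0.504 | 1.5 | 0.75 | 0.44 |
| ≤ 0.0125 | ≥ 0.637 | 1.2 | 0.59 | 0.35 |

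Suppose that $\phi$ has fallen to 0.1, and add the increments down each column. A further 8 T then reduces the peak by factors of at least $2^3$, $2^{10}$ and $2^{19}$ for the three values of $\xi$. A peak reduced a thousandfold could hardly have been separated from the diffuse background, yet Ref. [5] reports a peak of unchanged width at the highest fields applied with its 13 T magnet.

This comparison is conditional. Neither $\mu$ nor the absolute value of $\phi$ was determined in Ref. [5], and its scans were made along one direction. We have not extracted intensities or field values from its figures, so the 8 T span is also an input. For $\xi=2b$, or for $\phi$ as large as 0.2, Table I need not conflict with the observations. A simultaneous measurement of the magnetization and of the absolute three-dimensional peak intensity would make the test definite.

When the collapse is slower than Eq. (7) allows, Eq. (5) states how inhomogeneous the metal must be: $p$ cannot be smaller than the solution of $W(p)=\Lambda$. It also bounds the disorder responsible. Suppose that the lattice is classical and that disorder enters as $\sum_r\epsilon_r\eta_r$, with independent Gaussian energies of variance $\Delta^2$. Then

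$$
\Delta\ge2k_BT\sqrt{(p-\phi)/\Lambda}. \tag{8}
$$

To see this, regard $\langle\eta_0\rangle$ as a function of the $\epsilon_r$. Its derivatives are $-\beta c_r$, where $c_r=\langle\eta_0;\eta_r\rangle$. We have $c_r\ge0$ by (a), and $c_r\le1/4$ because the $\eta_r$ take only the values 0 and 1. The Gaussian Poincaré inequality [14] bounds the variance of a function by $\Delta^2$ times its mean squared gradient. Using Eq. (6) in the last step, we find

$$
\phi(p-\phi)=[\langle\eta_0\rangle^2]-\phi^2\le\beta^2\Delta^2\sum_r[c_r^2]\le\tfrac14\beta^2\Delta^2\chi\le\tfrac14\beta^2\Delta^2\phi\Lambda ,
$$

which is Eq. (8). The Schwartz-Soffer inequality for random-field systems [15] limits the response from above for a given disorder. Equations (5) and (8) limit it from below.

As an illustration, a peak decaying at the rate of one halving per 5 T has $\Lambda=22$ for the parameters of Table I. With $\xi=2.5b$ this forces $p>0.2$. If $\phi=0.05$, a cluster is then at least four times as likely to reappear at a given site as chance would allow, and $\Delta>3$ meV.

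We next verify (a) and (b) for a version of the random-field picture of Ref. [8] that contains explicit spins and orbital phases:

$$
\mathcal H=-\sum_{r<r'}\Big\{J_{rr'}(1-\eta_r)(1-\eta_{r'})\,\mathbf s_r\!\cdot\!\mathbf s_{r'}+\eta_r\eta_{r'}\big(K_{rr'}\cos(\theta_r-\theta_{r'})+A_{rr'}\big)\Big\}+\sum_r\epsilon_r\eta_r-m_sH\sum_r s_r^z . \tag{9}
$$

Here $\psi_r=\eta_re^{i\theta_r}$, $m_r=m_ss_r^z$ and $H\ge0$. The spins are Ising or planar, with the field in their plane, and $\theta_r$ is continuous or takes equally spaced values. The couplings $J,K,A\ge0$ may have any range and strength. The $\epsilon_r$ are arbitrary, and uniform $\epsilon_r$ gives the clean model.

At fixed $\eta$, the spins and the phases form two independent ferromagnets. Ginibre's inequalities [16] state that the functions $\mathbf s_r\cdot\mathbf s_{r'}$ and $s_r^z$ have nonnegative means and nonnegative mutual covariances. The same holds for the functions $\cos(\theta_r-\theta_{r'})$. Let $F(\eta)$ be the logarithm of the weight obtained by summing over spins and phases, and extend it to $0\le\eta_r\le1$ through Eq. (9). For $r\ne r'$,

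$$
\frac{\partial^2F}{\partial\eta_r\partial\eta_{r'}}
=\beta^2\Big\langle\frac{\partial\mathcal H}{\partial\eta_r};\frac{\partial\mathcal H}{\partial\eta_{r'}}\Big\rangle_\eta
+\beta\big\langle J_{rr'}\mathbf s_r\!\cdot\!\mathbf s_{r'}+K_{rr'}\cos(\theta_r-\theta_{r'})+A_{rr'}\big\rangle_\eta\ge0 .
$$

The covariance is nonnegative because the spin terms enter both derivatives with a plus sign, the phase terms enter both with a minus sign, and the cross terms vanish.

It follows that $F(\eta\vee\eta')+F(\eta\wedge\eta')\ge F(\eta)+F(\eta')$, where $\vee$ and $\wedge$ are the sitewise maximum and minimum. This remains true when one $\eta_r$ is held fixed. Under this condition, the FKG theorem [17] states that any two increasing functions of $\eta$ have nonnegative covariance, which gives (a). Raising any $\eta_{r'}$ only weakens ferromagnetic bonds, so $\langle s_r^z\rangle_\eta$ is a decreasing function of $\eta$ by Ginibre's inequalities. The FKG theorem at fixed $\eta_r$ then gives (b).

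The constant cluster size may itself signal competing interactions, for which (a) and (b) can fail. For compact clusters we can dispense with both conditions in two further classes of clean models.

The first class consists of all translation-invariant classical models with on-site and nearest-neighbor terms that are symmetric under reflection of the sites in the $\{100\}$ Mn planes. The site variables are arbitrary, so Heisenberg spins, antiferromagnetic superexchange and orbital frustration are allowed. Consider a cube of edge $La$, and average $m_r$ over it with weights $\tfrac12$, $\tfrac14$ and $\tfrac18$ on its faces, edges and corners. Let $\mathcal A$ be the event that this average is at most $m$. If the side of the lattice is an even multiple of $La$, then at the field $H_2$, and for any $H_1<H_2$,

$$
\mathrm{Prob}(\mathcal A)\le e^{-L^3g},\qquad g=\beta\int_{H_1}^{H_2}\big(M(H)-m\big)\,dH . \tag{10}
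$$

This is an application of the chessboard estimate [18]. Conditioned on the variables in a pair of opposite mirror planes, the two halves of the lattice are independent mirror images, so the Gibbs state is reflection positive. The estimate then bounds $\mathrm{Prob}(\mathcal A)^{N/L^3}$ by the probability that $\mathcal A$ occurs in all $N/L^3$ reflected cubes. The weights at each site add up to one, so that event implies $\sum_rm_r\le mN$. Its probability is at most

$$
\Big\langle e^{\beta(H_2-H_1)(mN-\sum_rm_r)}\Big\rangle=e^{\beta(H_2-H_1)mN}\,\frac{Z(H_1)}{Z(H_2)}=e^{-Ng},
$$

where $Z$ is the partition function and $\partial\ln Z/\partial H=\beta NM$. This proves Eq. (10).

No interface energy appears in Eq. (10), and the only input is the bulk magnetization curve. The fraction of sites covered by such weakly magnetized cubes is at most $(L+1)^3e^{-L^3g}$. If $M-m\ge2\mu_B$ over 8 T at 215 K, then $g\ge0.050$. The fraction is below $2\times10^{-5}$ for $L=7$ and below $6\times10^{-9}$ for $L=8$. Perfectly ordered cubes with the observed half-width would be 8 to 12 sites across, since their intensity along $b$ is $(\sin y/y)^4$ with $y=q\times\text{edge}/2\sqrt2$, which falls to one half at $y\simeq1.0$.

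The second class is a gas of identical clusters of $s$ sites each. They interact through a field-independent pair potential $v\ge0$ of any range, which is infinite for overlapping clusters. The field enters through the activity $z$, with $\partial\ln z/\partial H=-\beta s\mu$. Insert a trial cluster at the field $H_1$. Let $w$ be the mean number of clusters that exclude it, and let $\bar u$ be the mean of the finite terms in its interaction energy $u$. If $w<1$, then

$$
\ln\frac{\phi(H_1)}{\phi(H_2)}\ge s\beta\int_{H_1}^{H_2}\mu\,dH-\frac{\beta\bar u}{1-w}+\ln(1-w). \tag{11}
$$

The proof uses Widom's insertion identity [19], $\phi/s=z\langle e^{-\beta u}\rangle$. Since $u\ge0$, we have $\phi(H_2)\le sz(H_2)$. At $H_1$, the trial cluster fits with probability at least $1-w$. Given that it fits, the mean of $u$ is at most $\bar u/(1-w)$. Jensen's inequality then gives $\phi(H_1)\ge sz(H_1)(1-w)e^{-\beta\bar u/(1-w)}$. Dividing the two bounds proves Eq. (11).

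For hard spheres, $w=8\phi(H_1)$. Spheres with independent phases and half-width $1/\xi$ have radius $1.815\,\xi$, so $s\simeq570$ even for $\xi=2b$. With the same field span and deficit as before, the first term of Eq. (11) is 28. Starting from $\phi=0.05$, the peak can retain 1% of its intensity only if $\bar u$ exceeds $13k_BT$. Excluded volume alone therefore cannot preserve clusters at this concentration. A strong long-range repulsion is not ruled out.

Finally, the same analysis bears on the single-polaron background, which changed by less than 5% in Ref. [5]. Independent one-site defects correspond to $n=1$ in the cube model, and so have $\Lambda\le1$. With a deficit of $2\mu_B$, their number changes by at most 5% in 8 T. The different responses of the peak and of the background can thus follow from size alone. Our results concern the structure only and do not determine the resistivity.

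In conclusion, we have proved that the line shape of the COO peak sets a minimum rate for its field-induced collapse, and that a slower collapse bounds the static inhomogeneity and the disorder strength from below. This replaces the qualitative inference of an inhomogeneous metal by inequalities that can be tested with energy-integrated x-ray data. The inequalities are exact under the stated conditions, while their application to Nd$_{0.7}$Sr$_{0.3}$MnO$_3$ rests on the inputs listed above. Within the models treated, equilibrium clusters that persist deep into the metal must be pinned by disorder, repel one another strongly, or be almost as magnetized as their surroundings.

---

[1] A. J. Millis, P. B. Littlewood, and B. I. Shraiman, Phys. Rev. Lett. **74**, 5144 (1995); E. Dagotto, T. Hotta, and A. Moreo, Phys. Rep. **344**, 1 (2001).

[2] P. Dai *et al.*, Phys. Rev. Lett. **85**, 2553 (2000); C. P. Adams *et al.*, *ibid.* **85**, 3954 (2000).

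[3] C. S. Nelson *et al.*, Phys. Rev. B **64**, 174405 (2001).

[4] V. Kiryukhin *et al.*, Phys. Rev. B **65**, 094421 (2002).

[5] T. Y. Koo, V. Kiryukhin, P. A. Sharma, J. P. Hill, and S-W. Cheong, Phys. Rev. B **64**, 220405(R) (2001); arXiv:cond-mat/0110533.

[6] D. N. Argyriou *et al.*, Phys. Rev. Lett. **89**, 036401 (2002); J. W. Lynn *et al.*, Phys. Rev. B **76**, 014437 (2007).

[7] J. Tao *et al.*, Phys. Rev. Lett. **103**, 097202 (2009); see also J. Tao *et al.*, Proc. Natl. Acad. Sci. USA **108**, 20941 (2011).

[8] A. Moreo, M. Mayr, A. Feiguin, S. Yunoki, and E. Dagotto, Phys. Rev. Lett. **84**, 5568 (2000); J. Burgy *et al.*, *ibid.* **87**, 277202 (2001).

[9] K. Pradhan and S. Yunoki, arXiv:1711.10211.

[10] C. Şen, G. Alvarez, and E. Dagotto, Phys. Rev. Lett. **98**, 127202 (2007); **105**, 097203 (2010).

[11] D. Kashchiev, J. Chem. Phys. **76**, 5098 (1982); L. Berthier *et al.*, Science **310**, 1797 (2005).

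[12] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[13] P. Debye, H. R. Anderson, and H. Brumberger, J. Appl. Phys. **28**, 679 (1957).

[14] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, Oxford, 2013), Chap. 3.

[15] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[17] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[18] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Mathematics Vol. 1970 (Springer, Berlin, 2009), p. 1.

[19] B. Widom, J. Chem. Phys. **39**, 2808 (1963).
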